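# Geodesics and automatic structures in Artin groups beyond large type

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $G$ be an Artin group with finite standard generating set $S$ and labels $m_{st}\in\{2,3,\dots,\infty\}$. Words, geodesics and the Cayley graph $\Gamma$ always refer to $S^{\pm1}$. A triple of generators has *type* $(p,q,r)$ if these are its labels in some order. The group is

- *locally reducible* if no triple has type $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$;
- *two-dimensional* if, in addition, no triple has type $(2,2,n)$ with $n<\infty$;
- *sufficiently large* if every triple with finite labels has either no label 2 or three labels 2.

The *falsification by fellow traveller property* (FFTP) says that every non-geodesic word uniformly fellow travels a shorter word for the same element.

**Previous results.** Holt and Rees [HR1] proved that Artin groups of large type are shortlex automatic and have FFTP, and hence regular geodesics. In [HR2] they extended their theorem to sufficiently large groups. To my knowledge this is its widest extension so far.

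Biautomaticity, using other generating sets, is known for spherical type [Cha], almost large type [HO1] and FC type [HO2]; see [HH] for further families. The word problem has been solved for two-dimensional groups [Che], and by rewriting to geodesics for groups with no label 3 [BCM] and groups with no triple of type $(2,3,3)$ or $(2,3,4)$ [BCHMR]. The authors of [BCM] point out that their rewriting does not give the fellow travelling needed for automaticity.

**New results.** We extend each of the three conclusions of [HR1].

**Theorem A.** In every locally reducible Artin group the geodesic words form a regular language, and the geodesic and spherical growth series are rational.

This covers all two-dimensional groups, all sufficiently large groups and all groups with no label 3, in particular all even Artin groups.

**Theorem B.** Let $G$ be two-dimensional.

1. If no triple has type $(2,3,6)$, then $G$ has an automatic structure consisting of one geodesic word for each element.
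2. If some triple has type $(2,3,6)$, then no choice of geodesic representatives has the fellow traveller property.
3. $G$ is shortlex automatic for some ordering of $S^{\pm1}$ if and only if it is sufficiently large.

Thus every two-dimensional Artin group of hyperbolic type is automatic. So is every Artin group whose labels are at least 4 apart from labels 2 on disjoint pairs. Such groups are in general neither almost large nor of FC type. Parts 2 and 3 show that the hypothesis of part 1 is necessary and that "geodesic" cannot be improved to "shortlex". I do not decide whether the groups in part 2 have non-geodesic automatic structures.

**Theorem C.** An arbitrary Artin group has FFTP over its standard generators if and only if no triple has type $(2,p,q)$ with $3\le p,q<\infty$.

Apart from the "if" direction of Theorem B(3), which is [HR2], the only results on Artin groups that we quote concern two generators. The walls of §4 are a geometric form of the critical sequences of [HR1]. The use of gates is borrowed from the theory of buildings.

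**Conventions.** The *name* of a letter $s^{\pm1}$ is $s$. A *syllable* is a maximal subword with a single name. Two names *commute* if they are distinct and their label is 2. The graph $\Gamma$ is bipartite.

Two paths are *close* if their Hausdorff distance is bounded in terms of $G$ alone. Close geodesics with equal or adjacent initial vertices fellow travel synchronously. We use the standard fact [E, §2.3] that a finite automaton can check whether two words $K$-fellow travel and represent the same element.

## 2. Two generators

For $P\subseteq S$ with $1\le|P|\le2$, let $G_P$ be the Artin group on $P$. In this section $|P|=2$ and the label $m$ is finite. Let $\operatorname{pos}(w)$ and $\operatorname{neg}(w)$ be the lengths of the longest positive and negative alternating subwords of $w$, each capped at $m$. We quote the following.

- **[MM].** A freely reduced word $w$ is geodesic if and only if $\operatorname{pos}(w)+\operatorname{neg}(w)\le m$. If the inequality is strict, $w$ is the only geodesic for its element.
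- **[HR1, §2].** $G_P$ has FFTP. Any two geodesics for the same element are connected by *$\tau$-moves*, which preserve $\operatorname{pos}$ and $\operatorname{neg}$.

In a geodesic with both signs and $\operatorname{pos}+\operatorname{neg}=m$, a $\tau$-move exchanges subwords $\Pi\xi N$ and $N'\delta(\xi)\Pi'$ that have different first names and different last names. Here $\Pi,\Pi'$ are positive alternating of length $\operatorname{pos}$, the words $N,N'$ are negative alternating of length $\operatorname{neg}$, and $\delta$ is conjugation by the Garside element.

**Lemma 1.** Let $\ell,\ell'$ be letters.

(a) A freely reduced word with fewer than $m$ syllables is the only geodesic for its element.

(b) If $w\ell$ is geodesic, so is $w\ell^k$ for $k\ge1$. Hence a shortest element $h$ of a coset of $\langle s\rangle$ satisfies $|hs^k|=|h|+|k|$.

(c) If $w$ is nonempty, $\ell w$ and $w\ell'$ are geodesic, and $\ell w\ell'$ is not, then $w$ is the only geodesic for its element.

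(d) If an element has geodesics beginning with both names, and one begins with $\ell\ell$, then all its geodesics have $\min(\operatorname{pos},\operatorname{neg})\le1$.

(e) Let $m=3$, $P=\{x,y\}$ and $ilk\ne0$. Every geodesic for $y^ix^ly^k$ is close to this word. If one begins with $x^{\pm2}$, then $i=l=\pm1$. When $i=l=\pm1$, we have $y^ix^ly^h=x^hy^ix^l$ for all $h$.

*Proof.* Parts (a) and (b) follow directly from [MM].

(c) Suppose $\operatorname{pos}(w)+\operatorname{neg}(w)=m$. Neither added letter alone increases $\operatorname{pos}$ or $\operatorname{neg}$, but together they do. So $\ell w\ell'$ is alternating of constant sign, and hence geodesic, a contradiction.

(d) Say $w$ begins with $tt$, and $s^{\pm1}w$ is not geodesic. Prefixing $s^{-1}$ can only raise $\operatorname{neg}$ from 0 to 1. Prefixing $s$ can only raise $\operatorname{pos}$ from 1 to 2.

(e) Up to reversing words and inverting all letters, there are two cases with $\operatorname{pos}+\operatorname{neg}=3$. If $i,k>0$ and $l=1$, the other geodesics are
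$$y^{i-j}xyx^jy^{k-1}\quad(1\le j\le i),\qquad y^{i-1}x^jyxy^{k-j}\quad(1\le j\le k).$$
This list, with the original word, is complete because it is closed under the braid relation. If $i,l>0>k$, the other geodesics are
$$y^{i-1}x^{-1}y^{l-1}x^{1-j}\,yx\,y^{k+j}\quad(1\le j\le|k|).$$
Indeed, each of these words and the original admits exactly $|k|$ $\tau$-moves, which produce the others. The assertions can be read from the lists. ∎

## 3. Gates

A *gated graph of height* $n\le\infty$ has edges labelled as in a Cayley graph and an integer *level* in $[0,n]$ at each vertex, subject to two conditions.

- One vertex has level 0, and every other vertex has a lower neighbour.
- For $1\le|P|\le2$, each component of the spanning subgraph of $P$-edges is, for some $k$, a copy of the ball of radius $n-k$ in $G_P$, with $h$ at level $k+|h|$.

The lowest vertex of a $P$-component is its *gate*. Let $D(v)$ be the set of names of descending edges at $v$. There is at most one such edge of each name.

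Let $v_s$ be the gate of the $\{s\}$-component of $v$, and write $v_{st}=(v_s)_t$, and so on. The *$(s,t)$-run* from $v$ is the path $v\to v_s\to v_{st}\to\cdots$, continued as long as it descends. Its number of syllables is $\lambda_v(s,t)$. If $s\in D(v)$, it ends at the gate of the $\{s,t\}$-component.

We use three properties constantly.

**(G1)** If $s,t\in D(v)$ are distinct, then $m_{st}<\infty$, and every descending $\{s,t\}$-path from $v$ to the gate has at least $m_{st}$ syllables.

**(G2)** A name $t\in D(v)$ remains in $D$ along any descending path from $v$ that does not use $t$.

**(G3)** If $s,t$ commute, the two ends of an $s$-edge have the same descending letter named $t$, if any, and these edges span a square. In particular $v_{st}=v_{ts}$.

Here (G1) is Lemma 1(a), and (G3) holds in balls of $\mathbb Z^2$. For (G2), consider descent along an $s$-line. Shortening a syllable without deleting it cannot decrease $\operatorname{pos}$ or $\operatorname{neg}$, so $t$ stays in $D$ before $v_s$. At $v_s$ use (G1).

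From now on $G$ is locally reducible unless stated otherwise. A triple is *irreducible* if no member commutes with both others. An ordered triple $(x,y,r)$ is *special* if
$$m_{xy}=3,\qquad m_{xr}=2,\qquad 6\le m_{yr}<\infty.$$

**Lemma 2.** Let $\{a,b,c\}$ be irreducible. In any gated graph:

(i) If $m_{ac}=2$, no vertex $v$ has $a,c\in D(v)$ and $b\in D(v_a)\cap D(v_c)$.

(ii) No vertex $u$ has $\lambda_u(b,a)\ge m_{ab}-1$ and $\lambda_u(c,a)\ge m_{ac}-1$. In particular, no $D(v)$ contains $a,b,c$.

(iii) If $a,c\in D(v)$ and $b\in D(v_a)$, then $m_{ac}=2$ or $(c,a,b)$ is special.

(iv) If $a,c\in D(v)$, then $\lambda_v(a,b)\le3$, with equality only if $(c,b,a)$ is special.

*Proof.* We argue by infinite descent, using (G1) throughout.

First, if no label is 2, the hypothesis of (iii) is impossible. It gives $c,b\in D(v_a)$ and $a\in D(v_{ac})$, which is the same configuration at a lower vertex.

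(i) The vertex $u=v_{ac}=v_{ca}$ satisfies
$$\lambda_u(b,a)\ge m_{ab}-1,\qquad\lambda_u(b,c)\ge m_{bc}-1.\tag{1}$$
We show that (1) produces the configuration of (i) below $u$, so that both are impossible. If $m_{ab},m_{bc}\ge4$, it occurs at $u_b$. Otherwise, say $m_{ab}=3$ and $m_{bc}\ge6$. Then
$$a,c\in D(u_b),\quad a,b\in D(u_{bc}),\quad a,c\in D(u_{bcb}),\quad b\in D(u_{bcbc}).$$
The $(b,a)$-run from $u_{bc}$ gives $b\in D(u_{bcba})$. So the configuration occurs at $u_{bcb}$.

(ii) We have $b,c\in D(u)$. If no label is 2, this contradicts the first observation. If $m_{bc}=2$, it contradicts (i). If $m_{ac}=2$, it gives (1), and $m_{ab}=2$ is symmetric. For the last assertion take $u=v_a$.

(iii) Suppose $m_{ac}\ge3$. Then $b,c\in D(v_a)$ and $a,b\in D(v_{ac})$, so all labels are finite. If $m_{ab}=2$, then $b\in D(v)$ by (G3), contrary to (ii). Thus $m_{bc}=2$.

If $m_{ab},m_{ac}\ge4$, the configuration recurs at $v_{ac}$ with $b,c$ interchanged, giving infinite descent. If $m_{ab}=3$ and $m_{ac}\ge6$, then $u=v_{aca}$ has $b,c\in D(u)$ and $a\in D(u_b)\cap D(u_c)$, contrary to (i). The remaining case is that $(c,a,b)$ is special.

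(iv) Suppose $\lambda_v(a,b)\ge3$. If $(c,a,b)$ were special, $v_a$ would violate (i). So $m_{ac}=2$, and (iii) at $v_a$ shows that $(c,b,a)$ is special. If $\lambda_v(a,b)\ge4$, the same argument at $v_a$ gives $m_{bc}=2$, a contradiction. ∎

**Theorem 3.** For every $z\in G$, the graph $\Gamma$ with level function $d(\cdot,z)$ is a gated graph of infinite height.

*Proof.* By homogeneity take $z=1$. Following the usual ball-by-ball method, we build gated graphs $X_0\subset X_1\subset\cdots$, where $X_n$ has height $n$.

A *stub* of $X_n$ is a pair $(v,\ell)$ such that no edge labelled $\ell$ leaves $v$. Then $v$ has level $n$. Two distinct stubs are *linked* if they belong to one $P$-component and lead to the same element of $G_P$. By Lemma 1(b), linked stubs have different names, and a stub is linked to at most one stub of each name.

We claim that "equal or linked" is transitive. Suppose $(v,\ell)$, of name $a$, is linked to stubs of names $b\ne c$. By (G1) in $G_{\{a,b\}}$ and $G_{\{a,c\}}$, the vertex $u=v_a$ satisfies the inequalities of Lemma 2(ii). So the triple is not irreducible. Write it as $P\cup\{t\}$, with $t$ commuting with both members of $P$.

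Give each vertex its coordinates $h\in G_P$ and $k\in\mathbb Z$ in its $P$-component and its $\{t\}$-component. By (G3), $h$ is constant along $t$-edges and $k$ is constant along $P$-edges. Also, descending to the $P$-gate and then to the $t$-gate gives the same vertex throughout an $\{a,b,c\}$-component. That component is therefore a ball in $G_P\times\mathbb Z$. Our three stubs lead to the same element of this product. The $\{b,c\}$-coset of that element meets the ball in a ball, so the stubs named $b,c$ are linked. This proves the claim.

Form $X_{n+1}$ by adding one vertex for each class of stubs and turning the stubs into edges. Each old $P$-component grows to the ball of the next radius, so $X_{n+1}$ is gated.

The Artin relations hold at every vertex of $X=\bigcup X_n$, so there is a based, label-preserving map $\Gamma\to X$. There is also such a map $X\to\Gamma$, defined inductively, because linked stubs lead to the same element of $G$. These maps are mutually inverse, and the level is the distance from the base vertex. ∎

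We call $z$ the *target*. The descending paths from $v$ to $z$ are exactly the geodesics. Taking $z$ in a coset of $G_P$ and using (G2) shows that these cosets are convex.

A *move* replaces a geodesic two-generator subword by another geodesic for the same element of $G_P$. The following consequence also appears in [BCHMR].

**Corollary 4.** Any two geodesics for the same element are connected by moves. A word is geodesic if no sequence of moves creates a free cancellation in it.

*Proof.* Induct on length. Suppose the geodesics begin with names $s\ne t$. Keeping their first letters, we can change both so that they pass through the gate of $G_{\{s,t\}}$ and agree afterwards. They then differ by one move. For the second assertion, take a shortest non-geodesic suffix $\ell w$ and change $w$ to begin with $\ell^{-1}$. ∎

## 4. Walls

Fix adjacent vertices $g,g'$. The symbols $D$, $v_s$, $\lambda$ refer to the target $g$, and $D'$, $\lambda'$ refer to $g'$. A vertex is *near* if it is closer to $g$ than to $g'$. A *rung* is an edge $(p,p')$ with $p$ near and $p'$ not near. These notions are symmetric under exchanging $g$ and $g'$.

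At a near vertex $v$, an edge descending for $g$ is descending for $g'$ and leads to a near vertex. In particular $D(v)\subseteq D'(v)$.

We may apply Lemma 2 to the target $g'$ using vertices $v_a$ computed for $g$. Indeed, if $a,c\in D'(v)$ and $b\in D'(v_a)$, then (G2) and Lemma 2(ii) give $a\notin D'(v_a)$. So $v_a$ is the gate for $g'$ as well.

Suppose $v$ is near and has a descending letter $\ell$ whose name commutes with every member of a set $T\subseteq S$. By (G3), the map $u\mapsto u\ell$ lowers both distance functions by one on $v\langle T\rangle$. It therefore preserves the $T$-edges, rungs and gates of this coset. We call this *translation*.

**Lemma 5.** Let $C$ be a coset of $G_P$, with gates $q,q'$ for $g,g'$. Either $q=q'$ and $C$ contains no rung, or $(q,q')$ is a rung. If $|P|=1$, there is no other rung in $C$.

If $|P|=2$ and $(p,p')$ is another rung in $C$, then the label $m$ is finite. The geodesics $[p,q]$ and $[p',q']$ are unique, of equal length, and close. The first has at least $m-1$ syllables. Its first name differs from that of $(p,p')$, and its last name differs from that of $(q,q')$.

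*Proof.* We have $d(g,q)+d(q,q')=d(g,q')\le d(g',q')+1$, and symmetrically. Adding gives $d(q,q')\le1$. If $q\ne q'$, equality holds throughout, so $(q,q')$ is a rung. If $q=q'$, then $d(\cdot,g)-d(\cdot,g')$ is constant on $C$.

For any rung $(p,p')$ in $C$ it follows that
$$d(p,q)=d(p',q'),\qquad d(p,q')=d(p',q)=d(p,q)+1.$$
In a line this forces $p=q$. Hence the name of a rung always lies in $D'(p)\setminus D(p)$.

Let $|P|=2$ and $p\ne q$. Then $P\subseteq D'(p)$, so $m<\infty$. Let $\ell w\ell'$ label a path $p'\to p\to q\to q'$, with $w$ geodesic. Lemma 1(c) shows that $[p,q]$ is unique, and by symmetry so is $[p',q']$. The shorter path provided by FFTP in $G_P$ must be $[p',q']$, which gives closeness. By (G1), $w\ell'$ has at least $m$ syllables. By Lemma 1(b), $w$ does not end in $\ell'$. ∎

When $m\ge3$, we call $[p,q]$ a *side of type $P$*.

**Corollary 6.** In a two-generator coset, let $F$ be the only geodesic from $q$ to $p$. Let $B$ be a neighbour of $q$ in the coset with $d(B,p)=d(q,p)+1$. Then every geodesic from $B$ to $p$ is close to $F$.

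*Proof.* Take $(g,g')=(B,q)$. The geodesic crosses a rung $(u,u')$, and $u'$ lies on a geodesic from $q$ to $p$. So its part after $u'$ lies in $F$. Lemma 5 deals with the part before $u$. ∎

An *exit* at a non-terminal vertex $u$ of a side of type $P$ is a name $c\in D(u)\setminus P$ that does not commute with both members of $P$.

**Lemma 7.** For an exit $c$ at $u$, one of the following holds.

(I) The rest of the side is a single syllable, whose name commutes with $c$.

(II) The side has type $\{y,r\}$ with $(c,y,r)$ special, its last name is $y$, and at most two syllables remain.

In both cases $P\cup\{c\}$ has type $(2,m,n)$ with $3\le m,n<\infty$.

*Proof.* By Lemma 2(iv), the $P$-run from $u$ towards $g'$ has at most three syllables, and fewer than the label of $P$. By Lemma 1(a) it is the rest of the side followed by the terminal rung. Now apply Lemma 2(iii) or (iv), according as one or two syllables of the side remain. In case (I), both $c$ and the name of the rung lie in $D'$ at the end of the side, so their label is finite. ∎

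A descending path starting at the near end of a rung is *tight* if it proceeds as follows.

- At a rung named $s$, it takes any descending letter, with name $t$ say. If $t$ commutes with $s$, it arrives at a translated rung. Otherwise it starts along the side of type $\{s,t\}$.
- On a side, it either follows the side, or takes a descending letter commuting with both names and continues on the translated side. At the end of the side it is at a rung again.

So a descending path can stop being tight only by taking an exit. By following the opposite geodesics $[p',q']$ and copying the translating letters, we obtain:

**(W)** If $(p,p')$ is a rung, every tight path from $p$ to $g$ is close to a geodesic of the same length from $p'$ to $g'$.

## 5. Proof of Theorem C

Suppose no triple has type $(2,p,q)$ with $3\le p,q<\infty$. Then $G$ is locally reducible, and there are no exits by Lemma 7. A minimal non-geodesic subword $\ell w\ell'$ labels a path $p'\to p\to g\to g'$ in which $(p,p')$ is a rung. The path $w$ is tight, so (W) gives FFTP.

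Conversely, let $G$ be any Artin group with $m_{ac}=2$ and $3\le m_{ab},m_{bc}<\infty$. Let $X$ and $Y$ be the positive alternating words ending in $b$, over $\{a,b\}$ and $\{b,c\}$, of lengths $m_{ab}-1$ and $m_{bc}-1$. Then $Xa=a'X$ and $Yc=c'Y$ for generators $a',c'$. For even $N>0$,
$$w_N:=Xc^Na^NY^{-1}=_G a'^NXY^{-1}c'^N.$$
The right side has a free cancellation, so $w_N$ is not geodesic.

Project paths to the Cayley graph of the Coxeter group, starting at $X^{-1}$. For a wall $H$ of that group, let $\nu_H$ be the sum of the exponents of the letters crossing $H$. This standard linking number depends only on the element of $G$, because the two sides of an Artin relation cross the same walls.

For $w_N$, we have $\nu=N$ on the walls $H_a,H_c$ of $a,c$, and $\nu=0$ on $H_b$. We have $\nu=\pm1$ on the other walls of $\langle a,b\rangle$ and $\langle b,c\rangle$, and $\nu=0$ elsewhere. Thus $\sum|\nu_H|=|w_N|-2$. Any shorter word for this element therefore crosses each $H$ exactly $|\nu_H|$ times.

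Consider such a word. Let $\alpha_b$ be the simple root of $b$, and put $\gamma=a\alpha_b$. The path stays on the negative side of $\alpha_b$. It stays on the positive side of $c\gamma$, whose support is $\{a,b,c\}$. It crosses the wall of $\gamma$ once, from negative to positive.

An edge crossing $H_a$ has ends $u,au$, both negative for $\alpha_b$, so it is on the negative side of $\gamma$. An edge crossing $H_c$ has ends $u,cu$, both positive for $c\gamma$, so it is on the positive side of $\gamma$. Hence every prefix with $\nu_{H_c}>0$ has $\nu_{H_a}=N$.

But an element within distance $K$ of $Xc^N$ has $\nu_{H_c}\ge N-K$ and $\nu_{H_a}\le K$. So for $N>K$ no shorter word $K$-fellow travels $w_N$. ∎

## 6. Proof of Theorem A

For a language $L$, let $R(L)$ consist of the words obtained from words of $L$ by applying the following replacements to any number of disjoint subwords.

- Replace $zz'$ by a shuffle of $z$ and $z'$, where every name in $z$ commutes with every name in $z'$.
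- Replace a geodesic with at most three syllables, in two names with label 3, by another geodesic for the same element.

These replacements preserve length and value. Moreover $R$ preserves regularity. For two states of an automaton for $L$, consider the replacements of the words leading from one to the other. Those of the first kind form a finite union of shuffles of regular languages. Those of the second kind form a regular language by Lemma 1(e). Insert automata for these languages between the two states.

**Proposition 8.** Every geodesic from the near end of a rung to $g$ has its label in $R^4(\{w\})$, where $w$ labels a tight path with the same endpoints.

*Proof.* Follow the geodesic until it takes an exit from a side $F$ ending at $p$. We show that a portion starting there comes, by at most four applications of $R$, from a tight portion with the same endpoints. Repeating this proves the proposition.

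**Exit of type (I).** Let the rest of $F$ be $a^l$, let $b$ be its other name, and let $c$ be the exit. A side $F'$ of type $\{b,c\}$ starts at $p$ with a $c$-syllable. Consider the portion that ends when $|l|$ letters named $a$ have been read. We show inductively that all its other letters commute with $a$.

Let $z$ be the word formed by the other letters read so far, and let $u$ be the current vertex. Then $a\in D(u)$ and $u_a=pz$. Letters commuting with $a,b,c$ only translate the picture, so we ignore them.

Suppose first that $z$ is a nonzero power of $c$. Put $\hat u=uz^{-1}\in F$. A name $t\in D(u)\setminus\{a,c\}$ lies in $D(pz)$ by (G2). There are three cases.

- If $t=b$, then $\hat u$ violates Lemma 2(i) for $g'$.
- If $t$ commutes with $b,c$, then it commutes with $a$. Otherwise $a,t\in D(\hat u)$ gives $a\in D(p_t)$, while $b,c\in D'(p_t)$ by (G3). This contradicts Lemma 2(ii).
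- Otherwise $e:=t$ is an exit from $F'$. By Lemma 7, $F'$ has two syllables, $pz=p_c$, $m_{bc}=3$, $m_{be}=2$ and $m_{ce}\ge6$. Again $e$ commutes with $a$. Otherwise $a\in D(p_{ce})$, so $a\in D(q_e)$, where $q=p_{cb}$ is the end of $F'$. Since $e,c\in D'(q)$, Lemma 2(iii) would give $m_{ce}\le3$.

Suppose now that $e$ has been read. Then $pz$ has left $F'$ by an exit of type (I). For that exit the third case cannot occur, since $m_{ce}\ne3$. So every name in $D(pz)$ other than $b,e$ commutes with $b,c,e$. A name $t\in D(u)\setminus\{a,e\}$ therefore commutes with $e$, and by (G3) it was already in $D$ before $e$ was read. The first two cases show that $t\ne b$ and that $t$ commutes with $a$.

Thus the portion is a shuffle of $a^l$ and $z$. If no $e$ occurs, $a^lz$ is tight. Otherwise a second application of the argument, to the exit $e$, makes a longer portion tight.

**Exit of type (II).** Let $(x,y,r)$ be the special triple. Let $A$ be the initial vertex of the last syllable of $F$, and put $B=p_x$ and $Q=B_y$. By translation, $B$ is the near end of a rung named $r$. By (G1), $y\in D(B)$, so a side $F'$ of type $\{y,r\}$ starts at $B$. It has at least five syllables.

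By Lemma 7, $x\notin D(Q)$, so $Q$ is the gate of $A\langle x,y\rangle$. Call the tight three-syllable path $A\to p\to B\to Q$ a *hinge*. Let $J$ be the union of the geodesics from $A$ to $Q$. We first describe the continuations that use only $x,y,r$.

1. *An exit in the penultimate syllable leads into $J$ through an $\{x,r\}$-rectangle.* Indeed, Lemma 2(i),(ii) show that $y\notin D$ until the $r$-syllable is used up.

2. *If $u\in J$ and $r\in D(u)$, then $u_x=Q$.* By Lemma 2(iii),(iv), the run from $u$ to $Q$ has at most two syllables, and is not a $y$-syllable followed by an $x$-syllable. Suppose it ends with a $y$-syllable, starting at $\tilde u$. Then $y,r\in D(\tilde u)$. As $B$ is the point of $Q\langle y\rangle$ nearest to $A$, the vertex $\tilde u$ lies between $B$ and $Q$. This contradicts the uniqueness of $F'$.

3. *After leaving $J$ by $r$, the path travels in an $\{x,r\}$-rectangle.* Either it reaches the second syllable of $F'$, or it takes $y$ at a vertex $V$ with $x\in D(V)$ and $V_x=Q_r$. In the latter case $x\in D(Q_{ry})$ by (G1). By Lemma 7, $F'$ then has exactly five syllables and ends in another hinge. By step 1 for that hinge, $Q^*=Q_{ryx}$ is the gate of $V\langle x,y\rangle$. Let $J^*$ be the union of the geodesics from $V$ to $Q^*$.

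4. *If $u\in J^*$ and $r\in D(u)$, then $u_x=Q^*$.* We use induction on the distance to $g$. If the assertion fails, then as in step 2 some $\tilde u$ has $y,r\in D(\tilde u)$ and $\tilde u_y=Q^*$. Hence $\lambda_{Q^*}(r,y)\ge5$. The vertex $Q^*_{ry}$ lies in the set $J$ of the next hinge and has $x,r\in D$. So $V^+=Q^*_{ryr}$ plays the role of $V$ for that hinge. Now $r\in D(V^+_y)$, while $V^+_{yx}$ is not the $\{x,y\}$-gate, by (G1). Thus the assertion fails for the next hinge too, a contradiction.

In step 4, $u$ lies between $Q_{ry}$ and $Q^*$, because $Q_{ry}$ is the point of that $x$-line nearest to $V$. So the path continues with step 1 for the next hinge.

End the portion at its first return to the tight route formed by these sides and hinges. Suppose a name $t\notin\{x,y,r\}$ lies in $D(u)$ at an interior vertex of the portion. By the description above, there is a descending $\{x,y,r\}$-path from $u$ whose last edge is named $x$ and arrives at a vertex $u^+$ of a side of type $\{y,r\}$, with at least three syllables remaining.

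By (G2) and Lemma 7, $t$ commutes with $y,r$, and $x\notin D(u^+)$. If $t$ did not commute with $x$, then (G1) would give $x\in D(u^+_t)$, contrary to Lemma 7 on the translated side. So all other letters commute with $x,y,r$ and only translate the picture.

We now straighten the portion in four rounds.

- Move these other letters to the front.
- Replace each part lying in a set $J^*$ by the corresponding part of $V\to Q_r\to Q_{ry}\to Q^*$.
- Put the $r$'s first in each rectangle of step 1, and the $x$'s first in each rectangle of step 3.
- Replace each part lying in a set $J$ by the corresponding part of its hinge.

The result is tight, and each round is the reverse of an application of $R$. ∎

For large $K$, let $\mathcal N$ be the regular language of words that $K$-fellow travel a shorter word for the same element. All words in $R^4(\mathcal N)$ are non-geodesic. By Proposition 8 and (W), this language contains every minimal non-geodesic word. So the geodesics are the words with no subword in $R^4(\mathcal N)$. They form a regular language, and the geodesic growth series is rational.

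For a nonempty geodesic $w$, let $n(w)$ be the number of letters $\ell$ with $w\ell$ non-geodesic. This is the number of neighbours of its endpoint that are closer to 1, and it depends only on the state of the geodesic automaton. Give each transition the weight $1/n$, evaluated at its terminal state. By induction on length, the geodesics to each element have total weight 1. The spherical growth series is therefore the series of a finite weighted automaton, and is rational. This proves Theorem A. ∎

## 7. Proof of Theorem B(1)

Now $G$ is two-dimensional with no triple of type $(2,3,6)$. So $m_{yr}\ge7$ in every special triple, and $|D(v)|\le2$ by Lemma 2(ii).

For a rung $(p,p')$ it follows that $|D(p)|\le1$ and $|D'(p')|\le1$. No name commutes with both names of a side. Hence the tight paths from $p$ to $g$ and from $p'$ to $g'$ are unique. They run along opposite sides, so they are close.

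### The normal form

We define the *normal path* from 1 to the target one descending letter at a time. Suppose it has reached $v$ by reading $w$. If $|D(v)|=1$ there is no choice. Otherwise use the first applicable rule.

**N1.** Take the name of the last letter of $w$, if it lies in $D(v)$.

**N2.** Suppose the last name of $w$ is $y$ and $D(v)=\{x,r\}$, with $(x,y,r)$ special. Call $v$ a *fork*. Let $\kappa$ be the number of syllables of the longest $\{y,r\}$-suffix of $w$, plus one unless that suffix is immediately preceded by a letter named $x$. Call the fork *exceptional* if
$$d(v,v_x)=1\quad\text{and}\quad\lambda_v(r,y)=3.$$
Take $r$ if $\kappa\ge4$, or if $\kappa\in\{2,3\}$ and the fork is exceptional. Otherwise take $x$.

**N3.** Take the name of the penultimate syllable of $w$, if it lies in $D(v)$.

**N4.** Take the least name in a fixed ordering of $S$.

We record three observations, valid for any target.

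**(O1)** Suppose the last two syllables of $w$ have names forming a pair $P$ with finite label at least 3, and $v$ is not the $P$-gate. Then the next letter has name in $P$, except possibly at a fork with $P=\{y,r\}$ and $\kappa\le3$. This follows from the rules, since $\kappa=1$ at a fork with $P=\{x,y\}$.

**(O2)** If $y,r\in D(B)$ and $m_{yr}\ge7$, then $D(u)\subseteq\{y,r\}$ whenever $u$ is reached from $B$ by a descending $\{y,r\}$-path with at most three syllables. Otherwise Lemma 2(iv) gives a descending path from $B$ to the gate with at most six syllables, contrary to (G1).

**(O3)** At a fork, $\lambda_v(r,y)=3$ if and only if some word $r^iy^kr^{\pm1}$ with $ik\ne0$ is descending. This follows from Lemmas 2(iv) and 1(a).

**Lemma 9.** Suppose the normal path to $g$ reaches the near end $p$ of a rung named $x$. Then it is tight from $p$ on, unless it continues by $r^iy^k$, with $k\ne0$ and possibly $i=0$, to a fork with triple $(x,y,r)$ and $\kappa\ge4$. In particular, it is tight if $x$ names one of the last two syllables read before $p$.

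*Proof.* Suppose it first takes an exit at a vertex $v$ of a side $F$ starting at $p_0$. Since $|D(p_0)|=1$, and by N1, $v$ is the end of the $j$-th syllable of $F$ for some $j\ge1$. If $j\ge2$, then (O1) shows that $F$ has label at least 7 and $j\le\kappa\le3$. This contradicts (O2) for $g'$. So $j=1$.

By Lemma 2(iii) at $p_0$ for $g'$, the vertex $v$ is a fork with triple $(\tilde x,y,r)$. Here $\tilde x$ names the rung at $p_0$, $y$ is the first name of $F$, and $r$ is the exit. By Lemma 7, $F$ ends at $v_{\tilde x}$ with a rung named $y$. Lemma 2(i) for $g'$ gives $y\notin D(v_r)$, so the fork is not exceptional. Hence $\kappa\ge4$.

Go back from $p_0$ over any letters named $r$, but not beyond $p$. We reach a rung named $\tilde x$. Suppose it is not the rung at $p$. If the preceding name is not $y$, then $\kappa\le3$. If it is $y$, it ends a side of type $\{\tilde x,y\}$, so its syllable is preceded by $\tilde x$, and again $\kappa\le3$. Therefore we reach $p$, and $\tilde x=x$. The last assertion follows from the definition of $\kappa$. ∎

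Suppose $(x,y,r)$ is special, $D(v)=\{x,r\}$ and $y\in D(v_r)$. Put
$$A=v_r,\qquad U=A_y,\qquad B=U_x,\qquad Q=B_y.\tag{2}$$
Since $x,y\in D(A)$, the path $v\to A\to U\to B\to Q$ has label $r^iy^kx^ly^h$ with all exponents nonzero.

**Lemma 10.** In this situation suppose that $r\in D(B)$, or that $v$ is near and $r\in D'(B)$. Consider a descending path that leaves $v$ by $x$ and obeys the rules afterwards. It reads $x^jr^i$ to reach $A_x$, stays in $A\langle x,y\rangle$ until $Q$, and then stays in $B\langle y,r\rangle$ until the gate of that coset. If $|i|=1$ or $|j|=1$, its part from $v$ to $Q$ is close to $r^iy^kx^ly^h$.

*Proof.* We apply (O2) at $B$ for whichever target has both names descending. It gives $D(Q)\subseteq\{r\}$, so $Q$ is the gate of $A\langle x,y\rangle$.

We have $D(A_x)=\{y\}$, since another name would persist to $Q$, and $r\notin D(A_x)$. Also $D(v_x)=\{r\}$, since another name would persist to $A_x$, and $y$ is excluded by Lemma 2(i). So the path passes through $v_x$, $A_x$ and $u=A_{xy}$.

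By (G1), $x\in D(u)$. The only other possible name is $r$, and then $u$ is a fork with $\kappa=2$. Suppose it is exceptional. Then $x,y\in D(u_r)$, so $u_x=Q$ by Lemma 2(i). By (G1), $x\in D(u_{rxy})=D(B_{yry})$, contrary to (O2). So the path takes $x$, and by (O1) it continues to $Q$.

Now count syllables from $B$, including the segment $B\to Q$. By (O1) and (O2), the path could leave $B\langle y,r\rangle$ early only at a fork with $\kappa\le3$, after at least four syllables. Its longest $\{y,r\}$-suffix would then have names $r,y,r$ and be preceded by $x$. But such a fork has triple $(\tilde x,r,y)$ with $m_{\tilde xr}=3$. So $\tilde x\ne x$ and $\kappa=4$, a contradiction.

The closeness follows from Lemma 1(e). ∎

### Fellow travelling

Let $g,g'$ be adjacent with $|g'|=|g|+1$, and let $\alpha,\beta$ be their normal paths. All vertices of $\alpha$ are near. We may assume that the paths first take different letters at a vertex $v$.

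**Case 1: the edge taken by $\beta$ is not descending for $g$.** This edge is a rung, named $x$ say. By Lemma 9, with $g,g'$ exchanged, $\beta$ is tight after it. It suffices to exclude the exception in Lemma 9 for $\alpha$. Let $w$ be the common prefix.

- If $i=0$, then $D'(v)=\{x,y\}$, and $w$ ends with name $y$ or with names $y,r$. By N1 or N3, $\beta$ would take $y$.
- If $i\ne0$, then $D'(v)=\{x,r\}$, and $w$ ends with name $r$ or $y$. In the first case $\beta$ would take $r$ by N1. In the second, $v$ is a fork for $g'$ with $\kappa\ge2$. It is exceptional by Lemma 5 and (O3), so again $\beta$ would take $r$.

Thus both paths are tight from this rung on, and they are close.

In the remaining cases $D(v)=D'(v)$. So $v$ is a fork with $\kappa\in\{2,3\}$ that is exceptional for exactly one target. Paths from $v$ that descend for $g$ also descend for $g'$. By (O3) and Lemma 5, two cases remain.

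**Case 2: $\lambda_v(r,y)<3=\lambda'_v(r,y)$, and the $x$-gate is at distance 1 for both targets.** Here $\alpha$ takes $x$ and $\beta$ takes $r$.

Define $A,U,B$ by (2) for $g'$. Each has $|D'|=2$, so none is the far end of a rung. By Lemma 5 they are also the vertices given by (2) for $g$. Hence $r\in D'(U)\setminus D(U)$, and there is a rung named $r$ at $U$.

By N1, N3 and N2, $\beta$ runs through $A$ to $U$, where $\kappa\ge4$, and crosses this rung. It is then tight. The tight path from $U$ to $g$ goes to $B$ and then follows a side in $B\langle y,r\rangle$.

By Lemma 10 with $|j|=1$, the path $\alpha$ is close to $v\to A\to U\to B\to Q$ and then follows that side to its end. It is tight afterwards by Lemma 9. So $\alpha$ and $\beta$ are close.

**Case 3: $\lambda_v(r,y)=3$, and the $x$-gate is at distance 1 for $g$ and 2 for $g'$.** Here $\beta$ takes $x$ twice, crossing a rung at $v_x$, and is then tight. We show that $\alpha$ is close to the tight path $\pi$ from $v_x$ to $g$. Use (2) for $g$, and note that $D(B)=\{y,r\}$.

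The path $\pi$ reads $r^i$ to $A_x$ and then follows a side to $Q$. By (O2) for $g'$, the rung $(Q,Q')$ is named $y$. Some geodesic from $A$ to $Q'$ begins with $x^{\pm2}$. Lemma 1(e) gives $k=l=\pm1$, and then $|h|=d(A,A_x)=1$. From $Q$, the path $\pi$ follows a side $F$ to the gate $p$ of $C=B\langle y,r\rangle$. By Corollary 6, every geodesic from $B$ to $p$ is close to $F$.

The path $\alpha$ runs through $A$ to $U$, where $\kappa\ge4$, and on to $U_r$. We have $D(U_r)=\{x\}$: another name would persist to $B_r$, hence equal $y$ by (O2), and this is excluded by Lemma 2(i). So $\alpha$ next reaches $B_r$, having travelled at distance 1 from $B\to B_r$. If it stays in $C$ until $p$, it is tight afterwards by Lemma 9, and we are done.

Otherwise, by (O1) and (O2), it leaves $C$ at a fork $\bar v$ with triple $(x,y,r)$ and $\kappa=3$, after exactly four syllables counted from $B$. By (G1) and Lemma 2(iv), $m_{yr}=7$ and $\lambda_{\bar v}(r,y)=3$. Define $\bar A,\bar U,\bar B,\bar Q$ from $\bar v$ by (2), so that $\bar U_r=p$. Since $\lambda'_{\bar v}(r,y)\le3$, the rung $(p,p')$ is named $r$. We claim that
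$$d(\bar U,p)=1\quad\text{and}\quad d(\bar v,\bar A)=1.\tag{3}$$

The side $F$ ends with name $y$, so $p$ is the point of $p\langle r\rangle$ nearest to $Q$. Hence
$$d(Q,p)+d(p,\bar U)=d(Q,\bar U)\le1+d(B,\bar U)=2+d(Q,p)-d(\bar U,p),$$
which proves the first equality.

The geodesic from $B$ through $\bar v$ to $p'$ has exactly seven syllables and begins with name $r$. Another geodesic, through $Q$ and $Q'$, begins with $y^{\pm2}$. So the first has $\operatorname{pos}+\operatorname{neg}=7$, and by Lemma 1(d) it contains an alternating subword of length 6. This forces its fifth syllable, $\bar v\to\bar A$, to have length 1, proving (3).

By Lemma 10, $\alpha$ is now close to $\bar v\to\bar A\to\bar U\to\bar B$ followed by a geodesic to the gate $\bar p$ of $\bar B\langle y,r\rangle$, and it passes through $\bar p$. Meanwhile $\pi$ runs from $p$ to $\bar B_r$, at distance 1 from $\bar U\to\bar B$, and then follows a side to $\bar p$. These routes are close by Corollary 6. After $\bar p$ they coincide, by Lemma 9.

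### Regularity

Consider the decision made after the prefix $w_1$ of a geodesic $w_1w_2$. It uses only finite-state information about $w_1$. We must express the information about $w_2$ by regular conditions.

*The set $D(v)$.* A letter $\ell$ is descending exactly when $\ell^{-1}w_2$ is not geodesic. By Theorem A, such geodesics $w_2$ form a regular language $L_\ell$.

*The condition $d(v,v_x)\ge2$.* For large $K$, let $M_\ell$ be the regular language of geodesics that $K$-fellow travel a geodesic in $\ell L_\ell$ for the same element. Then $\ell\ell$ is descending exactly when $w_2\in R^4(M_\ell)$. Sufficiency is clear. For necessity, $w_2$ has an edge $(g,g')$ passing from the vertices closer to $v$ to those closer to $v\ell$. Then $(v,v\ell)$ is a rung for $(g,g')$, and Proposition 8 and (W) apply.

*The condition $\lambda_v(r,y)=3$.* Let $T$ be the regular language of geodesics $r^iy^kx^lw'$ with $ik\ne0$ and $w'\in L_r\cup L_{r^{-1}}$. Replace the condition in N2 by the test $w_2\in R^2(T)$. By (G3) and (O3), the test implies the condition.

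Conversely, suppose the condition holds and all letters of $w_2$ after the first obey the rules. If the first name is $r$, then $w_2\in T$ by N1 and N3. If it is $x$, then $w_2\in R^2(T)$ by Lemma 10. By induction from the end of the word, the original and modified rules therefore select the same geodesics.

Violation of the modified rules is described by a finite union of products of regular languages. So the normal forms are regular. With fellow travelling, they form an automatic structure [E, Theorem 2.3.5]. ∎

## 8. Proof of Theorem B(2) and B(3)

**Part 2.** Let $m_{xy}=3$, $m_{xr}=2$ and $m_{yr}=6$. In this part a bar denotes an inverse. Put
$$U=ryryry\,x\,yry,\qquad V_1=\bar y\bar r\bar y\bar r\bar y,\qquad V_2=\bar y\bar x\bar r\bar y\bar r\bar y\bar r,\qquad g_i=Ux^Nr^NV_i.$$
Then $d(g_1,g_2)\le12$. Since $r$ commutes with $yryry$, $y$ commutes with $ryryr$, and $xyx^N=y^Nxy$, we get
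$$g_1=Ux^NV_1\,r^N=ryryr\,x\,yry^N\,x\,\bar r\bar y\bar r\bar y\,r^N,$$
$$g_2=Ur^NV_2\,y^N=yryr\,(yx\bar y)\,r^Nyr\,(y\bar x\bar y)\,\bar r\bar y\bar r\,y^N.$$

The only moves available for the first word are commutations of its two letters $x$ with the adjacent $r$ and $\bar r$.

For the second word we can make the replacements $yx\bar y\to\bar xyx$ and $y\bar x\bar y\to\bar x\bar yx$. After both, commutations produce the subword $xy\bar x$. Replacing it by $\bar yxy$ gives
$$yryr\,\bar x\,yr^N\bar y\,x\,yr\bar y\,x\,\bar r\bar y\bar r\,y^N.$$
This makes five words up to commutation. In all their commutation equivalents, every $\{y,r\}$-subword has at most five syllables. The only $\{x,y\}$-subwords with at least three syllables are the six just mentioned, each of which has exactly one alternative. So there are no further moves.

By Corollary 4 these words are geodesic, every geodesic for $g_1$ ends in $r^N$, and every geodesic for $g_2$ ends in $y^N$. They therefore pass through $Ux^NV_1$ and $Ur^NV_2$ at times $N+13$ and $N+15$ respectively. These vertices are at distance at least $2N-12$. So no choice of geodesics fellow travels. ∎

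**Part 3.** Sufficiency is [HR2]. A two-dimensional group that is not sufficiently large has a triple with $m_{ac}=2$ and $3\le m_{ab},m_{bc}<\infty$. Fix an ordering. After exchanging $a,c$ and inverting all generators if necessary, $c$ precedes $a^{\pm1}$.

Let $\ell$ be the larger and $\ell'$ the smaller of $a,b^{-1}$, and let $\epsilon$ be the sign of $\ell$. Take the alternating $\{a,b\}$-word of sign $\epsilon$ and length $m_{ab}-1$ beginning with $\ell$, and double its last letter to get $u$. Put $h=ua^{\epsilon N}c^N$. The only moves commute $c$ with the final $a$-syllable. So the shortlex path to $h$ passes within distance 2 of $uc^N$.

Let $Y=b^{-\epsilon}Y_0$ be the alternating $\{b,c\}$-word of sign $-\epsilon$ and length $m_{bc}-1$. Then $cY=Yc'$ for a generator $c'$. A $\tau$-move gives $ua^{\epsilon N}b^{-\epsilon}=\ell'w$, where $w$ has sign $\epsilon$, ends in $b^\epsilon a^\epsilon$, and is the only geodesic for its element. Thus
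$$hY=ua^{\epsilon N}Yc'^N=\ell'\,wY_0c'^N.$$

The only move on $wY_0c'^N$ swaps the two letters at the junction of $w$ and $Y_0$, and it enables no new move. By Corollary 4 this word is geodesic, and its element has no geodesic beginning with $\ell'^{-1}$. So both displayed words are geodesic, and $\ell,\ell'$ are the two descending letters at 1.

The shortlex word for $hY$ therefore begins with $\ell'$ and ends in $c'^N$. It passes through $ua^{\epsilon N}Y$, which is at distance $2N+O(1)$ from $uc^N$. Both vertices are at distance $N+O(1)$ from 1, while $d(h,hY)$ is bounded. So shortlex words do not fellow travel. ∎

## References

- [BCHMR] R. Blasco-García, M. Cumplido, D. F. Holt, R. Morris-Wright, S. Rees, *Rewriting in Artin groups without $A_3$ or $B_3$ subdiagrams*, arXiv:2412.12195.
- [BCM] R. Blasco-García, M. Cumplido, R. Morris-Wright, *The word problem is solvable for 3-free Artin groups in quadratic time*, arXiv:2204.03523.
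- [Cha] R. Charney, *Artin groups of finite type are biautomatic*, Math. Ann. 292 (1992), 671–683.
- [Che] A. Chermak, *Locally non-spherical Artin groups*, J. Algebra 200 (1998), 56–98.
- [E] D. B. A. Epstein et al., *Word Processing in Groups*, Jones and Bartlett, 1992.
- [HH] T. Haettel, J. Huang, *New Garside structures and applications to Artin groups*, arXiv:2305.11622.
- [HO1] J. Huang, D. Osajda, *Large-type Artin groups are systolic*, Proc. London Math. Soc. 120 (2020).
- [HO2] J. Huang, D. Osajda, *Helly meets Garside and Artin*, Invent. Math. 225 (2021).
- [HR1] D. F. Holt, S. Rees, *Artin groups of large type are shortlex automatic with regular geodesics*, Proc. London Math. Soc. 104 (2012), 486–512; arXiv:1003.6007.
- [HR2] D. F. Holt, S. Rees, *Shortlex automaticity and geodesic regularity in Artin groups*, Groups Complex. Cryptol. 5 (2013), 1–23.
- [MM] J. Mairesse, F. Mathéus, *Growth series for Artin groups of dihedral type*, Internat. J. Algebra Comput. 16 (2006), 1087–1107.
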